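# Improved AnyPrice Share Approximations for Chores by First Fit

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the division of indivisible chores among $n$ equally entitled agents with additive costs, measured against the AnyPrice share (APS). The APS never exceeds the maximin share (MMS), so it is the more demanding benchmark. Its best known approximation factor is $\frac43-\frac1{3n}$, well behind the factors known for the MMS. We prove that

- a $6/5$-APS allocation always exists;
- a $(6/5+\varepsilon)$-APS allocation can be found in time polynomial in the input size and $1/\varepsilon$;
- the configuration LP for makespan minimization on identical machines has integrality gap at most $6/5$.

The allocation is computed by the HFFD algorithm of Huang and Lu. Our analysis turns a failed run of the algorithm into prices that bound one agent's APS from below.

## 1 Introduction

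A set $\mathcal M$ of $m$ indivisible chores must be divided among $n$ agents of equal entitlement. Agent $i$ has a nonnegative additive cost function $v_i$. A share-based notion of fairness gives each agent a benchmark that depends only on her own costs, and asks that her bundle cost no more than that. Two benchmarks are standard.

**Maximin share.** The share $\mathrm{MMS}_i$ of Budish [4] is the least $\mu$ such that the chores can be split into $n$ bundles, each costing agent $i$ at most $\mu$. It cannot always be met, and no approximation factor below $31/30$ can be guaranteed [6]. The guaranteed factor has been lowered to $4/3$ [2], $11/9$ [10] and $13/11$ [11].

**AnyPrice share.** Babaioff, Ezra and Feige [1] define

$$\mathrm{APS}_i=\max_{p}\ \min\{v_i(S): S\subseteq\mathcal M,\ p(S)\ge 1/n\},$$

where $p$ ranges over nonnegative price vectors with $p(\mathcal M)=1$. In words, an adversary attaches rewards to the chores, and the agent must earn a $1/n$ fraction of the total.

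Every partition into $n$ bundles has a bundle of price at least $1/n$, so $\mathrm{APS}_i\le\mathrm{MMS}_i$. In bin packing terms, the MMS is the smallest bin size for which the chores fit into $n$ bins. By duality, the APS is the smallest size for which they fit *fractionally*. The two can differ, because the configuration LP has an integrality gap [13].

An allocation is *$\alpha$-APS* if every agent $i$ has cost at most $\alpha\cdot\mathrm{APS}_i$. Feige and Huang [7] showed that the algorithm of [2] gives $\alpha=\frac{4n-1}{3n}$, and we know of no better bound for general $n$. The later improvements for the MMS rely on an optimal partition of the chores, so they do not directly apply to the APS. This leaves the question of whether the APS can be approximated within a constant below $4/3$.

### 1.1 Our contributions

We answer this question affirmatively.

- **Existence.** Every instance has a $6/5$-APS allocation (Theorem 3.2). This improves on $\frac{4n-1}{3n}$ for every $n\ge3$.
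- **Computation.** A $(6/5+\varepsilon)$-APS allocation can be computed in time polynomial in the input size and $1/\varepsilon$, without computing any share (Corollary 3.3).
- **Integrality gap.** Items that fit fractionally into $n$ bins fit integrally into $n$ bins that are $6/5$ times as large (Corollary 3.4).

We start from the idea behind the results of Garg, Huang and Segal-Halevi [9], which builds on [10, 11]. To the agent served last, a run of the Heterogeneous First Fit Decreasing (HFFD) algorithm looks like a first-fit packing. A question about $n$ cost functions thus becomes a bin packing question about one.

These papers then compare the packing with an optimal partition, by swapping chores or by invoking known bounds for First Fit Decreasing (FFD). For the APS there may be no such partition, so we work on the dual side. From a failed run we construct weights under which every cheap bundle is light, although the total weight is large.

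We do not determine the optimal factor, which lies between $31/30$ and $6/5$. HFFD itself cannot guarantee a factor below $13/11$, even for identical agents and the MMS [8].

### 1.2 Further related work

For arbitrary entitlements, a factor of $2$ for the APS appears in [1, 14], and a factor of $1.733$ in [7]. Our results concern equal entitlements only. For the MMS, the optimal factor tends to $1$ as $n$ grows [15].

**Bin packing.** Weight functions are a classical tool for analyzing FFD [12] and the MultiFit scheduling algorithm built on it [5]. Measured against the *integral* optimum, the ratio of MultiFit is at most $6/5$ by Friesen [8], and exactly $13/11$ by Yue [16]. Our main lemma extends Friesen's bound in two ways. The benchmark is the fractional optimum, and bins may be overfilled, as happens when other agents fill them.

## 2 Preliminaries

We write $[t]=\{1,\dots,t\}$ and $\ell_i=\max\{v_i(\mathcal M)/n,\ \max_{c}v_i(c)\}$. Then

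$$\ell_i\le \mathrm{APS}_i\le\mathrm{MMS}_i\le 2\ell_i .$$

For the first inequality, take prices proportional to the costs, or put the whole price on one chore. For the last, repeatedly add a chore to the cheapest of $n$ bundles.

**IDO instances.** We may assume that $\mathcal M=[m]$ and $v_i(1)\ge\dots\ge v_i(m)$ for every agent $i$ [3, 2]. Indeed, sorting an agent's costs does not change her APS. Given an allocation of the sorted instance, let the owners of positions $m,m-1,\dots,1$ in turn pick their cheapest remaining chore. When position $j$ is reached, $j$ chores remain, so its owner pays at most her $j$-th largest cost.

**HFFD algorithm** [10]**.** Each agent $i$ has a threshold $\tau_i$, and *accepts* a bundle if it costs her at most $\tau_i$. There are $n$ rounds. In round $k$, the algorithm starts with an empty bag $A_k$ and scans the unallocated chores in order. It adds a chore whenever some remaining agent accepts the enlarged bag. It then gives $A_k$ to a remaining agent who accepts it, and she leaves. The run *fails* if some chore is left out after round $n$. With identical agents and thresholds, the bags are the first $n$ bins of FFD.

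**Certificates.** Fix a cost function $v$ and a number $\mu$. A multiset of chores is *feasible* if its cost is at most $\mu$, counting multiplicities. A *certificate* for $(v,\mu,n)$ is a weight function $w:\mathcal M\to\mathbb R_{\ge0}$ such that

- every feasible multiset has weight at most $1$, and
- $w(\mathcal M)>n$.

If a certificate exists, then the APS of $v$ exceeds $\mu$. This is because, under the prices $w/w(\mathcal M)$, every bundle of cost at most $\mu$ has price below $1/n$.

### 2.1 First Fit Valid

In [9, 11], First Fit Validity is defined by a lexicographic comparison of bundles. We use the following direct form.

**Definition 2.1.** Disjoint bags $A_1,\dots,A_n$ are *First Fit Valid* for $v$ and $\tau$ if, for every $k\in[n]$ and every chore $z\notin A_1\cup\dots\cup A_k$,

$$v(\{x\in A_k: x<z\})+v(z)>\tau. \tag{1}$$

The definition allows a bag to cost more than $\tau$.

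**Proposition 2.2** (cf. [9, 11])**.** Let $\omega$ be the agent served last by HFFD. The bags are First Fit Valid for $v_\omega$ and $\tau_\omega$.

*Proof.* When $z$ is scanned in round $k$, the bag is $\{x\in A_k:x<z\}$. Agent $\omega$ is present in that round, and $z$ is not added, so she does not accept the enlarged bag. ∎

## 3 6/5-APS

All our results follow from one statement about a single cost function.

**Lemma 3.1 (Weight Lemma).** Let $v(1)\ge\dots\ge v(m)\ge0$ and $\mu\ge v(1)$. Suppose that $A_1,\dots,A_n$ are First Fit Valid for $v$ and $6\mu/5$, and that some chore lies in no bag. Then there is a certificate for $(v,\mu,n)$.

We prove the lemma in Sections 4–6, after deriving its consequences.

**Theorem 3.2.** HFFD with thresholds $\tau_i=\frac65\mathrm{APS}_i$ allocates all chores. Hence a $6/5$-APS allocation always exists.

*Proof.* Suppose that the run fails. By Proposition 2.2, Lemma 3.1 applies with $v=v_\omega$ and $\mu=\mathrm{APS}_\omega\ge v_\omega(1)$. The resulting certificate gives $\mathrm{APS}_\omega>\mu$, a contradiction. ∎

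**Polynomial-time computation.** The shares need not be known. As in [11], we raise a threshold after each failure.

**Corollary 3.3.** For every $\varepsilon\in(0,1]$, a $\frac65(1+\varepsilon)$-APS allocation can be computed with $O(n/\varepsilon)$ runs of HFFD.

*Proof.* Start with $\mu_i=\ell_i$, and run HFFD with $\tau_i=6\mu_i/5$. After a failure, multiply $\mu_\omega$ by $1+\varepsilon$ and run it again.

By Lemma 3.1, a failure implies $\mu_\omega<\mathrm{APS}_\omega\le2\ell_\omega$. Thus each estimate is raised $O(1/\varepsilon)$ times, and $\mu_i\le(1+\varepsilon)\mathrm{APS}_i$ holds throughout. ∎

**Corollary 3.4.** Suppose that numbers $x_S\ge0$, indexed by the multisets of cost at most $\mu$, cover every chore at least once and have sum at most $n$. Then FFD with bin size $6\mu/5$ uses at most $n$ bins.

*Proof.* The covering implies $\mu\ge v(1)$. If the first $n$ bins leave out a chore, then Lemma 3.1 gives a certificate $w$. But then $n<w(\mathcal M)\le\sum_S x_S\,w(S)\le n$. ∎

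## 4 Reduction: Tidy Instances

If $\mu=0$, then all costs are zero, and (1) does not allow a chore to be left out. We therefore rescale so that

$$\mu=35,\qquad 6\mu/5=42 .$$

Call the instance *tidy* if chore $m$ is the only chore left out, its cost $\gamma=v(m)$ exceeds $7$, and

$$v(1)\le\max\{17.5,\ 35-2\gamma\}. \tag{2}$$

The next lemma removes the chores that violate (2). It is a dual form of the swapping arguments in [9]: one chore of the first bag takes over the weight of a later chore.

**Lemma 4.1.** If Lemma 3.1 holds for tidy instances, then it holds for all instances.

*Proof.* Give weight $0$ to every chore after the first chore left out, and delete these chores. Condition (1) for a chore $z$ involves no chore after $z$, so it is preserved. We may thus assume that $m$ is the only chore left out.

Put $\gamma=v(m)$. By (1), every bag costs more than $42-\gamma$. If $\gamma\le7$, then $w=v/35$ is a certificate.

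For $\gamma>7$ we use induction on $n$. When $n=0$, the weights $v/35$ again suffice. Let $n\ge1$, and suppose that (2) fails. Then a feasible multiset that contains chore $1$ contains it only once, and has at most one other element.

By (1), chore $1$ lies in $A_1$. Deleting $A_1$ and its chores leaves $n-1$ First Fit Valid bags that leave out $m$. By induction, this smaller instance has a certificate $w$. We extend $w$ to $A_1$ so that $w(A_1)=1$. Let

$$Z=\{z\notin A_1: v(1)+v(z)\le35\}.$$

If $Z$ is empty, put $w(1)=1$ and give weight $0$ to the rest of $A_1$. Every feasible multiset still has weight at most $1$.

Otherwise, choose $z\in Z$ of maximum weight, and note that $w(z)\le1$. By (1), the chores of $A_1$ before $z$ cost more than $42-v(z)>v(1)$. Hence one of them is a chore $y\ne1$. Put

$$w(y)=w(z),\qquad w(1)=1-w(z),$$

and give weight $0$ to the rest of $A_1$.

In a feasible multiset containing chore $1$, the other element has weight at most $w(z)$, so the total is at most $1$. In any other feasible multiset, replace each copy of $y$ by $z$ and drop the remaining chores of $A_1$. The weight is unchanged and the cost does not increase. So the weight is again at most $1$. ∎

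From now on the instance is tidy, and we write

$$T=42-\gamma .$$

Every bag costs more than $T$. Every chore costs less than $21$. Every feasible multiset has at most four elements.

A chore is *available* in round $k$ if it is not in $A_1\cup\dots\cup A_{k-1}$. The *core* of $A_k$ is the longest initial segment of the available chores whose cost is at most $42$.

**Claim 4.2.**

(a) The core of $A_k$ is contained in $A_k$ and has at least two chores.

(b) If the last chore of a core $K$ costs $x$, then $v(K)+x>42$.

(c) For every $t$, at most one core contains both a chore of cost above $t$ and a chore of cost at most $t$.

*Proof.* The first chore of the core that is missing from $A_k$ would violate (1), so the core is contained in $A_k$. In particular, it omits $m$. It is therefore followed by an available chore, which costs at most $x$ and does not fit. This gives (b). Since any two chores together cost less than $42$, it also gives (a).

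For (c), once a core contains a chore of cost at most $t$, every chore available in later rounds costs at most $t$. ∎

A *$j$-bag* is a bag with $j$ chores, and we denote their costs by $x_1\ge\dots\ge x_j$. By Claim 4.2(a), $j\ge2$.

The *deficit* of a bag $A$ is $\max\{0,1-w(A)\}$. To show that $w(\mathcal M)>n$, it suffices to show that the deficits sum to less than $w(m)$.

## 5 A Leftover Chore of Cost Above 8

In this range we sort the chores into a few classes and give each class a fixed weight.

**Lemma 5.1.** A tidy instance with $\gamma>28/3$ has a certificate.

*Proof.* Give weight $1/2$ to the chores of cost above $T/2$, and $1/3$ to all others. No feasible multiset has four elements. No feasible triple contains a chore of weight $1/2$, since $T/2+2\gamma=21+3\gamma/2>35$. So every feasible multiset has weight at most $1$.

Only a $2$-bag can have a positive deficit. It has $x_1>T/2$, so its deficit is $1/6$ if $x_2\le T/2$, and zero otherwise. By Claim 4.2(c), the total deficit is at most $1/6<w(m)$. ∎

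**Lemma 5.2.** A tidy instance with $8<\gamma\le28/3$ has a certificate.

*Proof.* Let $s=\max\{35-3\gamma,\ 10\}$, so that $10\le s<11$. We use four facts.

- **(F1)** In a feasible multiset with four elements, each element costs at most $35-3\gamma\le s$.
- **(F2)** If one element of a feasible triple costs more than $T/2$, then each of the others costs less than $35-T/2-\gamma=14-\gamma/2<s$.
- **(F3)** We have $T-2s=\min\{5\gamma-28,\ 22-\gamma\}>12$. In particular, $3s<T$.
- **(F4)** By (2), every $2$-bag has $x_2>\min\{24.5-\gamma,\ 7+\gamma\}>15$.

If no chore in a core costs more than $s$, then every bag has at least four chores by (F3). In that case the constant weight $1/4$ is a certificate.

Otherwise, let $p$ be the last chore that lies in a core and costs more than $s$. Call the chores $1,\dots,p$ *large* and all others *small*. Every large chore costs at least $v(p)>s$. Every small chore that lies in a core costs at most $s$. Define

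$$w(c)=\begin{cases}1/4&\text{if } c \text{ is small},\\ 1/2&\text{if } c\text{ is large and } v(c)>T/2,\\ 3/8&\text{if } c\text{ is large and } 35-2v(p)<v(c)\le T/2,\\ 1/3&\text{otherwise.}\end{cases}$$

**Feasible multisets.** With at most two elements, the weight is at most $1$. With four elements, all are small by (F1). For a triple there are three possibilities.

- One element has weight $1/2$. Then the other two are small by (F2).
- No element has weight $1/2$, and all three are large. Then each costs at most $35-2v(p)$ and has weight $1/3$.
- No element has weight $1/2$, and some element is small. Then the weight is at most $3/8+3/8+1/4$.

In each case the weight is at most $1$.

**Deficits.** Bags with at least four chores have no deficit.

In a $2$-bag, both chores lie in the core and are large by (F4). The first has weight $1/2$. The second has weight at least $3/8$, since $x_2>15>35-2v(p)$. A positive deficit requires $x_2\le T/2$. By Claim 4.2(c), at most one $2$-bag has a positive deficit, and that deficit is $1/8$.

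It remains to consider $3$-bags. After the round in which $p$ is allocated, every bag starts with a chore of cost at most $s$. By (F3), none of these is a $3$-bag.

Consider a $3$-bag formed before that round. Chore $p$ is available but not in the core, so the first two chores of the bag are large. If the third is also large, there is no deficit. If it is small, then (1) applied to $p$ gives

$$x_1+x_2>42-v(p).$$

If $x_2>35-2v(p)$, the weight is at least $3/8+3/8+1/4=1$. Otherwise $x_1>7+v(p)>17>T/2$, and the weight is at least $1/2+1/3+1/4>1$.

Finally, suppose that the bag containing $p$ is a $3$-bag.

- If $p$ is its third chore, there is no deficit.
- If $p$ is its second chore, the deficit is at most $1/12$.
- If $p$ is its first chore, the other two cost at most $s$. Then $v(p)>T-2s>12$, so $w(p)\ge3/8$ and the deficit is at most $1/8$.

The total deficit is therefore below $w(m)=1/4$, except possibly when $p$ is the first chore of a $3$-bag and some $2$-bag has deficit $1/8$. In that case, let $y$ be the second chore of that $2$-bag. We have

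$$v(y)+v(p)+\gamma>15+12+8=35.$$

So in every feasible triple containing $y$, the other two elements are small. By (F1), no feasible multiset with four elements contains $y$. We may therefore raise $w(y)$ to $1/2$, which leaves a total deficit of at most $1/8$. ∎

**Example 5.3.** Let $n=9$. Take five chores of costs $18,16,14,10,10$ and $29$ chores of cost $8.5$. With bin size $42$, FFD forms the bags $(18,16)$ and $(14,10,10)$, followed by seven bags of four chores each. One chore is left out.

The total cost is $314.5<9\cdot35$, so the weights $v/35$ are not a certificate. In the proof above, $p$ is the chore of cost $14$, and the initial weights sum to $\frac12+\frac38+\frac38+\frac{31}4=9$. Raising the weight of the chore of cost $16$ to $1/2$ gives the total $9\frac18$.

## 6 A Leftover Chore of Cost at Most 8

Now let $7<\gamma\le8$, and put $d=\gamma-7\in(0,1]$, so that $T=35-d$. Every bag is within $d$ of costing at least $35$. We therefore start from the costs and lower them slightly, until every feasible multiset has weight at most $T$. The lowering stops at certain levels, chosen so that bags of similar chores keep weight at least $T$.

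**Lemma 6.1.** A tidy instance with $7<\gamma\le8$ has a certificate.

*Proof.* Let $b=14-d/2$, and consider the four *levels*

$$T/4<T/3<b<T/2 .$$

Call a chore *tiny* if it costs at most $T/4$. For $x>T/4$, let $L(x)$ be the largest level strictly below $x$. A chore of cost $x$ receives the weight

$$u(x)=\begin{cases}x-d/2&\text{if } x\le T/4,\\ \max\{x-d,\ L(x)\}&\text{if } x>T/4.\end{cases}$$

Thus $x-d\le u(x)\le x$. Since $\gamma\le8<T/4$, chore $m$ is tiny and has weight $7+d/2$. No chore has a smaller weight.

We show that $u/T$ is a certificate. For the rest of the proof, weights and deficits are measured in units of $u$, so the target for a bag is $T$.

**Feasible multisets.** Suppose that a feasible multiset contains two tiny elements, or an element with $u(x)=x-d$. Then its weight is at most $35-d=T$.

Assume otherwise. Then at most one element is tiny, and its weight is below $T/4$. Every other element has weight $L(x)$. We use the inequalities

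$$\tfrac56T+\gamma=35+\tfrac{\gamma}{6}>35,\qquad 2b+\gamma=35,\qquad b+\tfrac23T>35,\qquad b\le\tfrac5{12}T. \tag{3}$$

With at most two elements, each has weight at most $T/2$.

With four elements, none costs more than $T/3$. Otherwise the total cost would exceed $T/3+T/4+T/4+\gamma>35$. So each has weight at most $T/4$.

With three elements, of costs $x_1\ge x_2\ge x_3$, there are three cases.

- If $x_1>T/2$, then $x_2\le T/3$ by (3). The weight is at most $T/2+T/4+T/4=T$.
- If $b<x_1\le T/2$, then $x_2\le b$ and $x_3\le T/3$ by (3). The weight is at most $b+T/3+T/4\le T$.
- If $x_1\le b$, each element has weight at most $T/3$.

**Deficits.** A bag with at least five chores has weight above $35$, so it has no deficit. Next we show that a bag which strictly contains its core has no deficit either. We may assume that the core has two or three chores.

If the core has three chores, it costs more than $31.5$ by Claim 4.2(b). The weight of the bag then exceeds

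$$(31.5-3d)+(7+d/2)\ge T .$$

If the core has two chores, then $x_1+2x_2>42$ by Claim 4.2(b). When $x_2>b$, the core has weight at least $2b=28-d$. When $x_2\le b$, we have $x_1+x_2>42-b$, so the core has weight above $42-b-2d=28-3d/2$. In both cases, one more chore brings the weight to at least

$$(28-3d/2)+(7+d/2)=T .$$

Hence a bag with a positive deficit equals its core and has $j\in\{2,3,4\}$ chores. It has $x_1>T/j$, because its cost exceeds $T$. It also has $x_j\le T/j$, because otherwise each of its chores would have weight at least $T/j$. By Claim 4.2(c), there is at most one such bag for each $j$.

Every bag costs more than $T$, and every chore is lowered by at most $d$. So the $2$-bag and the $3$-bag together have deficit at most $5d$. The $4$-bag, if it exists, contains between one and three tiny chores.

- If it contains three, its deficit is less than $d+3d/2$. The total deficit is then less than $15d/2\le7+d/2$.
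- If it contains at most two, its other chores have weight at least $T/4$ each. Its deficit is at most $2\,(T/4-7-d/2)=7/2-3d/2$. The total deficit is then at most $7/2+7d/2\le7$.

In all cases the total deficit is less than $7+d/2$, which is the weight of chore $m$. The total weight therefore exceeds $nT$. ∎

Lemmas 5.1, 5.2 and 6.1 cover all tidy instances. Together with Lemma 4.1, they prove the Weight Lemma.

## 7 Conclusion

The view of the last agent in HFFD has so far been used to compare an allocation with an optimal partition. We have shown that it also yields prices, and this lowers the guarantee for the AnyPrice share of chores from about $4/3$ to $6/5$.

The exact ratio of HFFD for the APS remains open, and lies in $[13/11,\,6/5]$. Our proof uses two properties that fail below $6/5$: after the reduction, a feasible multiset has at most four elements, and any two chores fit into one bag. It would also be interesting to know whether a similar argument applies to unequal entitlements, where different agents' bags must carry different shares of the total weight.
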